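# Maximal regularity on infinite time-graphs and the sharp variation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hussein and Mugnolo proved maximal regularity for parabolic equations on a finite time-graph when $1-Be^{-aA}$ is invertible on the trace space. We extend their theorem, as an equivalence, to infinite graphs with no lower bound on the edge lengths. In Hilbert spaces we require finite $\Phi$-variation of the operators along short directed walks, in a sense that imposes no restriction on finite graphs. The extension holds exactly when $\int_0^1\Phi^{-1}(r)r^{-3/2}\,dr<\infty$. The same condition is the exact variation threshold in Lions' maximal regularity problem, for symmetric forms and for complex elliptic operators. When it fails, there is a counterexample for a scalar diffusion equation on the line.

## 1. Introduction

The time-graph Cauchy problem is
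$$
u_i'+A_iu_i=f_i\ \text{ on }(0,a_i),\qquad u_i(0)-\sum_jB_{ij}u_j(a_j)=g_i\qquad(i\in I).\tag{P}
$$

**Previous results.** Hussein and Mugnolo [HM, Theorem 6.6] treat finite $I$, Hilbert spaces and analytic semigroups. They prove maximal $L^2$-regularity if the bounded coupling $B$ preserves the trace space and $1-Be^{-aA}$ is invertible there. They also give an $L^p$ version in UMD spaces.

Arendt and Sauter [AS, Proposition 2.10] show that, for operators with maximal regularity in any Banach space, this invertibility is necessary and sufficient. Their statement concerns one interval. It covers finite graphs by rescaling the edges and taking a direct sum. To my knowledge these are the best previous results on (P).

Those arguments give no control when the edges become short and numerous. A chain of short edges is a non-autonomous equation, so a uniform theory must confront Lions' maximal regularity problem. For that problem, maximal $L^2$-regularity is known under each of these hypotheses:

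- bounded variation, for symmetric forms (Dier [D]) and elliptic operators (Fackler [F1]);
- a modulus of continuity $\omega$ with $\int_0^1\omega(r)r^{-3/2}dr<\infty$ (Haak–Ouhabaz [HO]);
- conditions of $H^{1/2}$ type (Auscher–Egert [AE], Achache–Ouhabaz [AO]).

Of these, only bounded variation allows infinitely many jumps. Maximal regularity can fail for $C^{1/2}$ symmetric forms (Fackler [F2]) and $C^{1/2}$ scalar diffusion coefficients (Niebel [N]).

**New results.**

1. Theorem A gives a necessary and sufficient criterion on infinite graphs with arbitrarily short edges, assuming uniform estimates along short walks. It contains the finite-graph results above.
2. Theorem B proves those estimates in Hilbert spaces under a condition of L. C. Young.
3. Corollary C gives well-posedness with graph-independent constants for contractive scalar couplings. It also extends the $L^2$ results of [D] and [F1, the case of $\mathbb R^d$] from bounded variation to Young's condition, which includes finite $r$-variation for every $r<2$.
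4. Theorem D shows that Young's condition is necessary in Theorem B and Corollary C.

## 2. Setting and results

### Spaces

Let $I$ be countable and $1<p<\infty$. Assume $0<a_j\le1$. Longer edges and half-lines are included by subdivision. Let $-A_j$ generate a $C_0$-semigroup on a complex Banach space $X_j$, and let $A_j$ have maximal $L^p$-regularity on bounded intervals.

Give $\mathbb E_j(J)=W^{1,p}(J;X_j)\cap L^p(J;D(A_j))$ the norm
$$\Big(\int_J\|u\|^p+\|u'\|^p+\|A_ju\|^p\Big)^{1/p},$$
and put $\mathbb E_j=\mathbb E_j(0,a_j)$. The trace space $T_j=\{v(0):v\in\mathbb E_j(0,\infty)\}$ carries the quotient norm, and $\mathbb E_j\hookrightarrow C([0,a_j];T_j)$.

Let $\mathbb E$ and $\mathbb F$ be the $\ell^p$-sums of the spaces $\mathbb E_j$ and $L^p(0,a_j;X_j)$. Define subspaces $\mathcal K,\mathcal R$ of $\prod T_j$ by the norms
$$
\|y\|_{\mathcal K}^p=\sum_ja_j\|y_j\|_{T_j}^p,\qquad
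\|g\|_{\mathcal R}^p=\sum_j\big(\|g_j\|_{T_j}^p+a_j^{1-p}\|g_j\|_{X_j}^p\big).
$$

Let $B_{ij}\in\mathcal L(T_j,T_i)$. A *solution* is an element $u\in\prod\mathbb E_j$ satisfying (P). We write $u_-=(u_j(0))_j$ and $u_+=(u_j(a_j))_j$. Problem (P) is *well posed* if it has exactly one solution in $\mathbb E$ for each $(f,g)\in\mathbb F\times\mathcal R$.

### Walks

Write $j\to i$ if $B_{ij}\ne0$. A *walk* is a sequence $\gamma=(j_0\to\dots\to j_n)$, with repetitions allowed. Its length is $\sum_ka_{j_k}$. We use three hypotheses, with a constant $M\ge1$.

**(H1)** Each edge has finitely many predecessors, and every infinite backward walk has infinite length.

**(H2)** $B_{ij}=b_{ij}U_{ij}$, where $\|U_{ij}\|_{T_j\to T_i}\le M$ and
$$b_{ij}=\alpha_{ij}^{1/p'}\beta_{ij}^{1/p},\qquad\alpha_{ij},\beta_{ij}\ge0,\qquad\sum_j\alpha_{ij}\le1,\qquad\sum_i\beta_{ij}\le1 .$$
We take $\alpha_{ij},\beta_{ij},U_{ij}$ to be zero when $B_{ij}=0$.

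The *walk problem* on $\gamma$ is the initial value problem
$$v_k'+A_{j_k}v_k=f_k,\qquad v_0(0)=x,\qquad v_k(0)=U_{j_kj_{k-1}}v_{k-1}(a_{j_{k-1}}).$$
We regard $v$ and $f$ as functions of arc length $t$. We write $\mathbb E(\gamma)$ for the $\ell^p$-sum of the $\mathbb E_{j_k}$, and $\|\cdot\|_T$ for the trace norm on the current edge.

**(H3)** On every walk of length at most $2$,
$$\|v\|_{\mathbb E(\gamma)}+\sup_t\|v(t)\|_T\le M\big(\|x\|_T+\|f\|_{L^p}\big).$$

All three hypotheses hold automatically on a finite graph. Indeed, take $\alpha_{ij}=\beta_{ij}=1/|I|$ for $j\to i$, and note that only finitely many walks have length at most $2$. Hypothesis (H3) is also automatic on any graph if all $A_j$ coincide and the nonzero $U_{ij}$ are unimodular scalars.

Define a closed operator in $\mathcal K$ by
$$(\Lambda y)_i=\frac1{a_i}\Big(y_i-\sum_jB_{ij}e^{-a_jA_j}y_j\Big),\qquad D(\Lambda)=\{y\in\mathcal K:\Lambda y\in\mathcal K\}.$$

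**Theorem A.** *Assume (H1)–(H3). Then (P) is well posed if and only if $\Lambda:D(\Lambda)\to\mathcal K$ is bijective. In that case the best constant in $\|u\|_{\mathbb E}\le C_*(\|f\|_{\mathbb F}+\|g\|_{\mathcal R})$ satisfies*
$$C^{-1}\|\Lambda^{-1}\|\le C_*\le C(1+\|\Lambda^{-1}\|),\qquad C=C(p,M).$$
*Moreover, (P) is always well posed after replacing $A_j$ by $A_j+\lambda$ with $\lambda\ge2+2\log M$.*

For finite $I$ we have $\mathcal K=\mathcal R=\bigoplus T_j$, and bijectivity of $\Lambda$ is the invertibility hypothesis of [HM].

### Variation

Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing with $\Phi(0)=0$. Its inverse $\omega=\Phi^{-1}$ is concave. For a function or sequence $c$ in a normed space, put
$$\operatorname{Var}_\Phi(c)=\sup_{t_0<\dots<t_n}\sum_k\Phi\big(\|c(t_k)-c(t_{k-1})\|\big).$$
*Young's condition* is
$$\int_0^1\omega(r)\,r^{-3/2}\,dr<\infty.\tag{Y}$$
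For $\Phi(x)=x^r$ it means $r<2$. If $\Phi(x)=x^2\log^\theta(1/x)$ near zero, it means $\theta>2$.

Let $L\ge1$, and let $V\hookrightarrow H$ be densely embedded Hilbert spaces with $\|x\|\le L\|x\|_V$. An *$L$-form* is a Hermitian form $q$ on $V$ with
$$L^{-1}\|x\|_V^2\le q[x]:=q(x,x)\le L\|x\|_V^2.$$
Differences of forms are measured in $\mathcal L(V,V')$.

Operators $A_0,\dots,A_n$ in $H$ form a *$(\Phi,L)$-sequence* if there are $L$-forms $q_k$ on one such $V$, with associated operators $Q_k$, and operators $G_k\in\mathcal L(H)$, such that
$$Q_k=G_kA_k,\qquad\|G_k\|\le L,\qquad\operatorname{Re}G_k\ge L^{-1},\qquad\operatorname{Var}_\Phi(q)\le L.$$
The domains $D(A_k)$ may differ, and the $G_k$ may depend arbitrarily on $k$.

A walk is *$(\Phi,L)$-regular* if the following two conditions hold.

- The maps $P_0=1$ and $P_k=U_{j_kj_{k-1}}P_{k-1}$ extend to isomorphisms $X_{j_0}\to X_{j_k}$ with $\|P_k^{\pm1}\|\le L$.
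- The operators $P_k^{-1}A_{j_k}P_k$ form a $(\Phi,L)$-sequence.

**Theorem B.** *Let $p=2$, let the $X_j$ be Hilbert spaces, and suppose $\|(z+A_j)^{-1}\|\le L/|z|$ for $\operatorname{Re}z\ge L$. Assume (H1) and (H2). Suppose every walk of length at most $2$ splits into at most $L$ consecutive pieces, each a single edge or a $(\Phi,L)$-regular walk.*

*If (Y) holds, then (H3) holds with a constant depending only on $\Phi,L,M$. Consequently (P) is well posed if and only if $\Lambda$ is bijective.*

On a finite graph one can split into single edges. Thus Theorem B also contains [HM, Theorem 6.6].

We apply it to two classes of operators $A_c$.

- **(Sym)** $c$ is an $L$-form on a fixed $V\hookrightarrow H$, and $A_c$ is its operator.
- **(Ell)** $H=L^2(\mathbb R^d)$, $V=H^1(\mathbb R^d)$ and $A_c=1-\operatorname{div}(c\nabla)$. Here $c\in L^\infty(\mathbb R^d;\mathbb C^{d\times d})$, $\|c\|_\infty\le L$ and $\operatorname{Re}c\ge L^{-1}$. Variation is measured in $L^\infty$.

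**Corollary C.** *Assume (Y), and fix one of these classes.*

1. *Let $p=2$, $A_j=A_{c_j}$, and assume (H1). Let the $B_{ij}$ be scalars with $|B_{ij}|=(\alpha_{ij}\beta_{ij})^{1/2}$ as in (H2). For example, all absolute row and column sums may be at most $1$. If $\operatorname{Var}_\Phi(c)\le L$ along every walk of length at most $2$, then (P) is well posed and $C_*\le C$.*

2. *Let $c(t)$, $0\le t\le\tau$, belong to the class, with $\operatorname{Var}_\Phi(c)\le L$. For $x\in V$ and $f\in L^2(0,\tau;H)$, the problem $u'+A_{c(t)}u=f$, $u(0)=x$, has a unique solution in $H^1(0,\tau;H)\cap C([0,\tau];V)$, and*
$$\|u'\|_{L^2(H)}+\|A_{c(\cdot)}u\|_{L^2(H)}+\sup_t\|u(t)\|_V\le C\big(\|x\|_V+\|f\|_{L^2(H)}\big).$$

*The constant $C$ depends only on $\Phi$, $L$ and, in case (Ell), $d$.*

**Theorem D.** *Suppose (Y) fails, and let $0<\delta<1$. Consider the chain $1\to2\to\cdots$ with $B_{k+1,k}=1$ and $p=2$. There are lengths with $\tau=\sum a_k<\infty$ and smooth real periodic functions $c_k$ with*
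$$\|c_k-1\|_\infty\le\delta,\qquad\operatorname{Var}_\Phi(c)\le\delta,$$
*such that, for $A_k=1-\partial_xc_k\partial_x$ in $L^2(\mathbb R)$, the operator $\Lambda$ is bijective but (P) is not well posed. More precisely, for some $f\in L^2((0,\tau)\times\mathbb R)$, the solution with zero initial value has $\partial_tu\notin L^2((0,\tau)\times\mathbb R)$.*

These operators belong to both classes. Hence Theorem B and each part of Corollary C hold for a given $\Phi$ **if and only if** (Y) holds.

This threshold differs from the threshold for moduli of continuity. For $\Phi(x)=x^2\log^\theta(1/x)$ with $1<\theta\le2$, symmetric forms with modulus of continuity $\Phi^{-1}$ have maximal regularity by [AO, Theorem 2.2]. By Theorem D, finite $\Phi$-variation does not suffice.

## 3. Proof of Theorem A

### Traces on short edges

With $C=C(p)$,
$$\|x\|_{X_j}\le2\|x\|_{T_j},\qquad a_j\sup_t\|u(t)\|_{T_j}^p\le C\|u\|_{\mathbb E_j}^p.\tag{1}$$
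The first inequality follows from $\|v(0)\|\le\int_0^1(\|v\|+\|v'\|)$. For the second, extend $u$ evenly and $2a_j$-periodically, and use $s\mapsto(1-s)_+u(t+s)$ in the definition of the trace norm. In particular, $\|u_-\|_{\mathcal K}\le C\|u\|_{\mathbb E}$.

Given $g\in\mathcal R$, choose $v_j\in\mathbb E_j(0,\infty)$ with $v_j(0)=g_j$ and norm at most $2\|g_j\|_{T_j}$. Put $w_j=(1-t/a_j)v_j$. Since
$$a_j^{-1}\|v_j\|_{L^p(0,a_j)}\le a_j^{-1/p'}\|g_j\|+\|v_j'\|_{L^p},$$
we obtain
$$w_-=g,\qquad w_+=0,\qquad\|w\|_{\mathbb E}\le C\|g\|_{\mathcal R}.\tag{2}$$
Thus it suffices to prove well-posedness and the upper estimate for $g=0$.

### Long walks

A problem is *$\lambda$-shifted* if each $A_j$ is replaced by $A_j+\lambda$.

**Lemma 1.** *Assume (H2) and (H3), and let $\lambda\ge\lambda_0:=1+2\log M$. On every walk, the solution of the $\lambda$-shifted problem satisfies*
$$\|v\|_{\mathbb E(\gamma)}+\sup_t\|v(t)\|_T\le K\big(\|x\|_T+\|f\|_{L^p}\big),\tag{3}$$
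*where $K=K(p,M,\lambda)$. If $\lambda\ge\lambda_0+1$, then also, with $\varepsilon=1$,*
$$\|v(t)\|_T\le Ke^{-\varepsilon t}\|x\|_T\quad\text{when }f=0.\tag{4}$$

*Proof.* Cut the walk into blocks of length in $[1,2]$, except that the last may be shorter. Let $x_r$ and $f^r$ be the initial value and forcing on block $r$. Apply (H3) to $e^{\lambda t}v$, measuring $t$ from the start of the block. This bounds the left side of (3) on that block by $C(\|x_r\|_T+\|f^r\|)$. It also gives
$$\|x_{r+1}\|_T\le M^2e^{-\lambda}\big(\|x_r\|_T+e^{2\lambda}\|f^r\|\big).$$
Since $M^2e^{-\lambda}\le e^{-1}$, summation in $\ell^p$ proves (3). For (4), apply (3) with shift $\lambda-1$ to $e^tv$. ∎

### From walks to graphs

The next proof adapts the ideas behind Akcoglu's dilation of positive contractions [Ak] and the Coifman–Weiss transference method [CW].

**Proposition 2.** *Assume (H1) and (H2). Suppose (3) and (4) hold on all walks, for some shift $\lambda\ge0$ and some $\varepsilon>0$. For every $f\in\mathbb F$, the $\lambda$-shifted problem (P) with $g=0$ has a solution with $\|u\|_{\mathbb E}\le K\|f\|_{\mathbb F}$. It is the only solution with $u_-\in\mathcal K$.*

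*Proof.* For $\gamma=(j_0,\dots,j_n)$, let $\alpha_\gamma,\beta_\gamma,b_\gamma$ be the products of the weights along $\gamma$. Let $\ell(\gamma)=\sum_{0<k<n}a_{j_k}$.

If a set of walks starts at one edge and no member is a proper initial segment of another, its $\beta$-weights sum to at most $1$. Indeed, they are probabilities of disjoint events for the sub-Markov chain $\beta$. The same holds for $\alpha$, walks ending at one edge, and terminal segments.

Group the walks from $j$ to $i$ with $n\ge1$ by the number of interior occurrences of $i$, respectively $j$. The preceding observation gives
$$
\sum_{\gamma:j\rightsquigarrow i}\beta_\gamma e^{-\varepsilon\ell(\gamma)}\le\frac1{1-e^{-\varepsilon a_i}},\qquad
\sum_{\gamma:j\rightsquigarrow i}\alpha_\gamma e^{-\varepsilon\ell(\gamma)}\le\frac1{1-e^{-\varepsilon a_j}}.\tag{5}
$$

*Uniqueness.* Let $y=u_-\in\mathcal K$ come from a solution with zero data. Fix $i$ and $\theta>0$. Iterate
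$$y_i=\sum_jb_{ij}U_{ij}e^{-a_j(A_j+\lambda)}y_j$$
along each backward branch until the traversed length exceeds $\theta$. Branches that end earlier contribute zero. By (H1) and König's lemma, the expansion is finite. It is indexed by
$$\Gamma_\theta=\{\gamma\text{ ending at }i:\ n\ge1,\ \ell(\gamma)\le\theta<\ell(\gamma)+a_{j_0}\}.$$
No member of $\Gamma_\theta$ is a proper terminal segment of another. Hölder's inequality and (4) therefore give
$$\|y_i\|_T^p\le C\sum_{\gamma\in\Gamma_\theta}\beta_\gamma e^{-\varepsilon\ell(\gamma)}\|y_{j_0}\|_T^p.$$
Each walk belongs to $\Gamma_\theta$ for an interval of $\theta$ of length $a_{j_0}$. By (5), the integral of the right side over $\theta\in(0,\infty)$ is at most $C(1-e^{-\varepsilon a_i})^{-1}\|y\|_{\mathcal K}^p$. The left side is independent of $\theta$, so $y_i=0$.

*Existence.* First let $f$ be supported on finitely many edges. Solve the shifted walk problem on $\gamma$ with $x=0$ and forcing $f_{j_0}$ in position $0$ only. Denote the last component by $S_\gamma f_{j_0}$. By (3) and (4), its norm in $\mathbb E_{j_n}$ is at most $Ce^{-\varepsilon\ell(\gamma)}\|f_{j_0}\|$. Set
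$$u_i^{(m)}=\sum_{\gamma=(j_0,\dots,j_n=i),\ 0\le n\le m}b_\gamma S_\gamma f_{j_0}.$$
Since $b_\gamma\le\alpha_\gamma+\beta_\gamma$, (5) shows that these sums converge absolutely in $\mathbb E_i$ as $m\to\infty$. Grouping walks by their last step shows that the limit $u$ is a solution.

*The estimate.* Add an index $*$ with $X_*=\{0\}$. Extend the weights by
$$\alpha_{i*}=1-\sum_j\alpha_{ij},\quad\beta_{*j}=1-\sum_i\beta_{ij},\quad\alpha_{**}=\beta_{**}=1,\quad\alpha_{*j}=\beta_{i*}=0.$$
For an arbitrary sequence $\sigma=(j_0,\dots,j_N)$ in $I\cup\{*\}$, put
$$\mu_m(\sigma)=\prod_{1\le l\le m}\alpha_{j_lj_{l-1}}\prod_{m<l\le N}\beta_{j_lj_{l-1}}.$$
Then $\sum_{\sigma:j_m=i}\mu_m(\sigma)=1$ for all $m$ and $i$.

Let $v^\sigma$ solve the shifted walk equations on $\sigma$, with $x=0$ and forcing $\mu_k(\sigma)^{1/p}f_{j_k}$ in position $k$. Where two consecutive indices are not adjacent we have $U=0$, so the problem splits into independent walks. Hence (3) gives
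$$\sum_m\|v_m^\sigma\|_{\mathbb E_{j_m}}^p\le K^p\sum_k\mu_k(\sigma)\|f_{j_k}\|^p.$$

For $k\le m$, the product $\mu_m^{1/p'}\mu_k^{1/p}$ has factors $\alpha$ for $l\le k$, factors $b$ for $k<l\le m$, and factors $\beta$ for $l>m$. Summing over the indices before $k$ and after $m$ yields
$$u_i^{(m)}=\sum_{\sigma:j_m=i}\mu_m(\sigma)^{1/p'}v_m^\sigma.$$
By Hölder's inequality,
$$\sum_{m=0}^N\|u^{(m)}\|_{\mathbb E}^p\le\sum_\sigma\sum_m\|v_m^\sigma\|_{\mathbb E_{j_m}}^p\le K^p(N+1)\|f\|_{\mathbb F}^p.$$
Divide by $N+1$ and use Fatou's lemma to get $\|u\|_{\mathbb E}\le K\|f\|_{\mathbb F}$. General $f$ follow by density, because each coupling equation involves finitely many edges. ∎

### Completion of the proof

Lemma 1, Proposition 2, (1) and (2) prove the assertion about shifts. Fix $\lambda=\lambda_0+1$.

Suppose $u$ solves the unshifted problem with $f\in\mathbb F$ and $g=0$, and that $u\in\mathbb F$ and $u_-\in\mathcal K$. Then $u$ solves the shifted problem with forcing $f+\lambda u$. Proposition 2 implies
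$$u\in\mathbb E,\qquad\|u\|_{\mathbb E}\le C(\|f\|_{\mathbb F}+\|u\|_{\mathbb F}).\tag{6}$$
For $y\in\mathcal K$, put $z^y_j(t)=e^{-tA_j}y_j$. By (H3) and (1), $\|z^y\|_{\mathbb F}\le C\|y\|_{\mathcal K}$.

*Suppose (P) is well posed.* If $\Lambda y=0$, then $z^y\in\mathbb E$ by (6), so $y=0$. Given $h\in\mathcal K$, the sequence $g=(a_jh_j)_j$ satisfies $\|g\|_{\mathcal R}\le C\|h\|_{\mathcal K}$. The solution with data $(0,g)$ has $\Lambda u_-=h$. Hence $\Lambda$ is bijective and $\|\Lambda^{-1}\|\le CC_*$.

*Suppose $\Lambda$ is bijective.* Its inverse is bounded because $\Lambda$ is closed. Uniqueness in $\mathbb E$ follows from (1) and injectivity.

Given $f$, let $v\in\mathbb E$ solve the shifted problem with forcing $e^{\lambda(a_j-t)}f_j$ and $g=0$. Then $w_j=e^{-\lambda(a_j-t)}v_j$ satisfies
$$w_j'+A_jw_j=f_j,\qquad(w_--Bw_+)_j=-a_jh_j,\qquad h_j:=\frac{1-e^{-\lambda a_j}}{a_j}\,v_j(0).$$
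By (1), $\|h\|_{\mathcal K}\le C\|f\|_{\mathbb F}$. With $y=\Lambda^{-1}h$, the function $u=w+z^y$ solves (P) with $g=0$. It satisfies $u_-\in\mathcal K$ and $\|u\|_{\mathbb F}\le C(1+\|\Lambda^{-1}\|)\|f\|_{\mathbb F}$. Now apply (6) and (2). ∎

## 4. Proof of Theorem B

Assume (Y), and put
$$\Omega(\kappa)=2\kappa^{1/2}\int_0^\kappa\omega(r)r^{-3/2}\,dr.$$
The function $\Omega$ is increasing, tends to $0$ at $0$, and has superadditive square. The *2-variation* of a $V$-valued function or sequence $x$ is the supremum of $(\sum\|x(t_k)-x(t_{k-1})\|_V^2)^{1/2}$ over increasing choices of points.

The following is Young's inequality [Y], with his point-removal proof.

**Lemma 3.** *Let $q_0,\dots,q_n$ be bounded Hermitian forms on $V$ with $\operatorname{Var}_\Phi(q)\le\kappa$. Let $x_0,\dots,x_n\in V$ have norms at most $S$ and 2-variation at most $W$. Then*
$$\Big|\sum_{k=1}^n(q_k-q_{k-1})[x_k]-(q_n-q_0)[x_0]\Big|\le2SW\,\Omega(\kappa).$$

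*Proof.* Consider the corresponding sum along a subsequence $0=k_0<\dots<k_{m+1}=n$. Deleting the interior point $k_i$ changes it by at most
$$2S\,\|q_{k_i}-q_{k_{i-1}}\|\,\|x_{k_{i+1}}-x_{k_i}\|_V.$$
By the arithmetic–geometric mean and Jensen inequalities, for some $i$ this is at most $2SWm^{-1/2}\omega(\kappa/m)$.

Delete such points successively, and finally replace $x_n$ by $x_0$. The total change is at most
$$2SW\Big(\omega(\kappa)+\sum_{m\ge1}m^{-1/2}\omega(\kappa/m)\Big)\le2SW\big(2\omega(\kappa)+\tfrac12\Omega(\kappa)\big),$$
by comparison with an integral. Concavity gives $4\omega(\kappa)\le\Omega(\kappa)$. ∎

To use this lemma we must control the 2-variation of the solution in $V$, although the operator domains change. The next proof obtains that control from the energy identity itself.

**Proposition 4.** *Let $A_0,\dots,A_n$ be a $(\Phi,L)$-sequence and $0=t_0<\dots<t_{n+1}=\tau$. Suppose $u\in H^1(0,\tau;H)$ belongs to $L^2(t_k,t_{k+1};D(A_k))$ and satisfies $u'+A_ku=f$ on each $(t_k,t_{k+1})$. Then*
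$$\|u\|_{H^1(H)}+\|Au\|_{L^2(H)}+\sup_t\|u(t)\|_V+W\le C\big(\|u(0)\|_V+\|f\|_{L^2(H)}\big),$$
*where $W$ is the 2-variation of $u$ in $V$ and $C=C(\Phi,L)$.*

*Proof.* The operators $A_k$ and $Q_k$ have the same domain and uniformly equivalent graph norms. Thus the trace space of $A_k$ is $V$, with norm equivalence depending only on $L$. In particular $u\in C([0,\tau];V)$. On each piece we have the standard identity
$$\tfrac d{dt}q_k[u]=2\operatorname{Re}(Q_ku,u').$$

Write $q_t,Q_t,G_t$ for the right-continuous step functions, with $q_\tau=q_n$. For a compact interval $J$, put
$$S_J=\sup_J\|u\|_V,\qquad E_J=\int_J\big(\|u'\|^2+\|Qu\|^2\big),\qquad\Omega_J=\Omega\big(\operatorname{Var}_\Phi(q|_J)\big).$$
Let $W_J$ be the 2-variation of $u$ on $J$. Below, $W_J\Omega_J$ is read as zero if $\Omega_J=0$.

*Step 1: energy with a frozen form.* We claim that, for all $r,t\in J$,
$$\Big|q_r[u(t)]-q_r[u(r)]-2\operatorname{Re}\int_r^t(Qu,u')\Big|\le2S_JW_J\Omega_J.\tag{7}$$
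For $r<t$, the energy identity reads
$$q_t[u(t)]-q_r[u(r)]-2\operatorname{Re}\int_r^t(Qu,u')=\sum_{r<t_k\le t,\ k\le n}(q_k-q_{k-1})[u(t_k)].$$
Lemma 3, with $x_0=u(r)$, shows that the sum is within $2S_JW_J\Omega_J$ of $(q_t-q_r)[u(r)]$. Applied in reverse order with $x_0=u(t)$, it gives the same bound for the distance to $(q_t-q_r)[u(t)]$. These two statements prove (7) for both orders of $r$ and $t$.

*Step 2: the 2-variation.* Choose $r\in J$ such that $u(r)\in D(Q_r)$ and $h=Q_ru(r)$ satisfies $|J|\,\|h\|^2\le\int_J\|Qu\|^2$. For $t\in J$, (7) gives
$$
\begin{aligned}
q_r[u(t)-u(r)]&=q_r[u(t)]-q_r[u(r)]-2\operatorname{Re}(h,u(t)-u(r))\\
&\le2\int_J\|Qu-h\|\,\|u'\|+2S_JW_J\Omega_J\\
&\le2E_J+2S_JW_J\Omega_J.
\end{aligned}
$$
Therefore, for $J=[s,t]$,
$$\|u(t)-u(s)\|_V^2\le8L\,(E_J+S_JW_J\Omega_J).\tag{8}$$

On an interval where $q$ is constant, the last term vanishes, so $u$ has finite 2-variation there. There are finitely many such intervals and $u$ is continuous in $V$. Hence $W_J<\infty$ for every $J$.

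Now sum (8) over a partition of $J$. Both $W_J^2$ and $\Omega_J^2$ are superadditive functions of the interval. Cauchy–Schwarz therefore gives $W_J^2\le8L(E_J+S_JW_J\Omega_J)$, whence
$$W_J^2\le16LE_J+64L^2S_J^2\Omega_J^2.\tag{9}$$

*Step 3: absorption.* Since $Qu=G(f-u')$,
$$2\operatorname{Re}(Qu,u')\le L^3\|f\|^2-L^{-1}\|u'\|^2,\qquad\|Qu\|\le L(\|f\|+\|u'\|).$$
Use (7) with $r=s=\min J$, followed by (9). This gives
$$S_J^2+E_J\le C\Big(\|u(s)\|_V^2+\int_J\|f\|^2\Big)+C(\Omega_J+\Omega_J^2)(S_J^2+E_J).$$
There is $\kappa_0=\kappa_0(\Phi,L)>0$ such that the last term can be absorbed whenever $\operatorname{Var}_\Phi(q|_J)\le\kappa_0$.

The sets
$$\{t:\ m\kappa_0\le\operatorname{Var}_\Phi(q|_{[0,t]})<(m+1)\kappa_0\}$$
partition $[0,\tau]$ into at most $1+L/\kappa_0$ intervals. Absorption applies on each of their compact subintervals. By continuity of $u$, the resulting estimate extends to their closures.

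Iteration bounds $S_{[0,\tau]}$ and $E_{[0,\tau]}$, and (9) bounds $W$. Finally, $\|u\|\le L^3\|Qu\|$ and $\|Au\|\le L\|Qu\|$. ∎

*Proof of Theorem B.* Consider first a single edge. The resolvent bound and Plancherel's theorem give maximal $L^2$-regularity on $(0,2)$ with a constant depending only on $L$; this is de Simon's argument. Initial values are lifted using the definition of the trace norm. Extending $f$ by zero and applying (1) on unit intervals gives the estimate in (H3).

On a regular walk, the trace space of $P_k^{-1}A_{j_k}P_k$ is $P_k^{-1}T_{j_k}=V$, with uniformly equivalent norms. The functions $P_k^{-1}v_k$ therefore match at the vertices, and Proposition 4 gives the same estimate.

Concatenating at most $L$ pieces and using $\|U_{ij}\|\le M$ proves (H3). Theorem A gives the criterion. ∎

## 5. Proof of Corollary C

**Lemma 5.** *In either class, if $\operatorname{Var}_\Phi(c_0,\dots,c_n)\le L$, then $(A_{c_k})$ is a $(\Phi,L')$-sequence on the given space $V$. The constant $L'$ depends only on $L$ and $d$.*

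*Proof.* In case (Sym), take $G_k=1$.

In case (Ell), write $A=A_c$ and let $\mathfrak a$ be its form. We use the Kato square root theorem [AHLMT]: $D(A^{1/2})=V$ and $\|A^{1/2}x\|\simeq\|x\|_V$, with constants depending only on $L,d$. Coercivity gives
$$\int_0^\infty\|e^{-tA}h\|_V^2\,dt\simeq\int_0^\infty\operatorname{Re}\mathfrak a[e^{-tA}h]\,dt=\tfrac12\|h\|^2.\tag{10}$$
Define $(R_cx)(t)=Ae^{-tA}x$ and
$$q_c(x,y)=(R_cx,R_cy)_{L^2(0,\infty;H)},\qquad(G_ch,y)=\int_0^\infty(e^{-tA}h,Ae^{-tA}y)\,dt.$$

Kato's estimate and (10), with $h=A^{1/2}x$, give $q_c[x]\simeq\|x\|_V^2$. Boundedness of $\mathfrak a$ and (10) show that $G_c$ is uniformly bounded on $H$, with $\operatorname{Re}G_c=\frac12$.

For $x\in D(A)$ and $y\in V$ we have $q_c(x,y)=(G_cAx,y)$. So the operator $Q_c$ of $q_c$ extends $G_cA$. As $G_cA$ is surjective and $Q_c$ is injective, they are equal.

To compare different coefficients we use holomorphic dependence, as in [F1]. If $\|c_1\|_\infty=1$ and $|z|<1/(2L)$, the maps $R_{c+zc_1}:V\to L^2(0,\infty;H)$ are uniformly bounded. For $t>0$, the vector $(R_{c+zc_1}x)(t)$ is holomorphic in $z$, by the resolvent integral formula. Testing against functions compactly supported in $(0,\infty)$ shows that $R_{c+zc_1}x$ is holomorphic in $L^2(0,\infty;H)$.

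Cauchy's estimate along segments in the convex class (Ell) now gives $\|q_c-q_{c'}\|\le C\|c-c'\|_\infty$. Divide all $q_c$ and $G_c$ by this $C$. ∎

*Proof of part 1.* Take $U_{ij}=B_{ij}/|B_{ij}|$ for $j\to i$. By Lemma 5, Theorem B and Lemma 1, estimate (3) holds for some shift $\lambda_0$.

There is $\varepsilon=\varepsilon(L)>0$ with $\operatorname{Re}(A_jx,x)\ge2\varepsilon\|x\|^2$. Let $v$ solve an unshifted walk problem. Its $H$-norm is continuous at the vertices, so the energy inequality in $H$ gives
$$\|v\|_{L^2}\le C(\|x\|+\|f\|_{L^2}),\qquad\|e^{\varepsilon t}v\|_{L^2}\le C\|x\|\ \text{ if }f=0.$$
The function $v$ solves the $\lambda_0$-shifted problem with forcing $f+\lambda_0v$. If $f=0$, then $e^{\varepsilon t}v$ solves it with forcing $(\lambda_0+\varepsilon)e^{\varepsilon t}v$. Hence (3) and (4) hold with shift zero. Apply Proposition 2, (1) and (2). ∎

*Proof of part 2.* A function of finite $\Phi$-variation has one-sided limits, and so has at most countably many discontinuities. Sample $c$ on partitions of mesh tending to zero. This gives step functions $c^n$ converging to $c$ almost everywhere, with $\operatorname{Var}_\Phi(c^n)\le L$.

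By Lemma 5, the corresponding solutions $u^n$ satisfy Proposition 4 uniformly. A subsequence converges weakly in $H^1(H)\cap L^2(V)$ to some $u$. Dominated convergence of the coefficients allows passage to the limit in the weak equation.

For every $t$, we have $u^n(t)\rightharpoonup u(t)$ in $H$, and hence in $V$ by boundedness. Thus $u$ inherits the estimate, including finite 2-variation in $V$. It therefore has one-sided limits in $V$, and continuity in $H$ identifies them with $u(t)$. Uniqueness follows from accretivity. ∎

## 6. Proof of Theorem D

Assume (Y) fails. Fix $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi'=1$ on $[0,2\pi]$.

We use geometrically increasing edge lengths, so that the $k$th edge detects one Fourier coefficient of $1/c_k$. We then make these diagonal coefficients large. The mechanism resembles the Rademacher–Menshov phenomenon. Lacunary spatial frequencies also occur in [N].

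**Lemma 6.** *Let $\kappa>0$ satisfy $\omega(\kappa)\le1$, and let $R>0$. There is $N$ for which one can find arbitrarily small lengths $a_1,\dots,a_N$ and smooth real $2\pi$-periodic coefficients with*
$$\|c_k-1\|_\infty\le\tfrac14\omega(\kappa),\qquad\|c_k-c_l\|_\infty\le\omega(\kappa|k-l|/N),\tag{11}$$
*such that the solution on the chain $1\to\dots\to N$, with $f=0$ and initial value $\varphi$, satisfies $\|u\|_{\mathbb E}\ge R$.*

*Proof.* Take integers $m>N$, and put
$$n_k=3^{m-k},\qquad h_k=1/n_k,\qquad a_k=h_k^2.$$
All constants below are independent of $m$ and $N$.

*Step 1: the coefficients.* By concavity,
$$w(r):=\omega(\kappa r/N)=\sum_{s=1}^N\nu_s\min(r,s)\qquad(r=0,\dots,N)$$
with $\nu_s\ge0$. Explicitly, $\nu_s=\Delta_s-\Delta_{s+1}$, where $\Delta_s=w(s)-w(s-1)$ for $s\le N$ and $\Delta_{N+1}=0$.

For $r\in\mathbb Z$, consider the Riesz product of Salem and Zygmund [SZ],
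$$F_{s,r}(x)=\operatorname{Im}\prod_{1\le l\le N,\ |l-rs|<s}\big(1+\mathrm i\,s^{-1/2}\cos n_lx\big).$$
There are fewer than $2s$ factors, so $\|F_{s,r}\|_\infty\le(1+1/s)^s\le3$. The sums $\sum\epsilon_ln_l$ with $\epsilon_l\in\{0,\pm1\}$ are distinct. Hence $\widehat F_{s,r}(n_k)=\frac12s^{-1/2}$ whenever $|k-rs|<s$.

Let $\chi(y)=(1-|y|)_+$, and define
$$\rho_k=1+\frac1{24}\sum_{s=1}^Ns\nu_s\sum_{r\in\mathbb Z}\chi(k/s-r)F_{s,r},\qquad c_k=1/\rho_k.$$
We have $\sum_r\chi(y-r)=1$ and $\sum_r|\chi(y-r)-\chi(y'-r)|\le2\min(1,|y-y'|)$. Thus
$$\|\rho_k-1\|_\infty\le\tfrac18\omega(\kappa),\qquad\|\rho_k-\rho_l\|_\infty\le\tfrac14w(|k-l|),$$
which proves (11). Also,
$$\widehat\rho_k(n_k)=\frac1{48}\sum_s\nu_s\sqrt s\qquad\text{for every }k.$$
Since $\sum_{r\ge1}\min(r,s)r^{-3/2}\le4\sqrt s$, it follows that
$$\Big(\sum_{k=1}^N|\widehat\rho_k(n_k)|^2\Big)^{1/2}\ge\frac1{192N}\sum_{r=1}^N\omega(\kappa r/N)\,(r/N)^{-3/2}.\tag{12}$$
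The right side tends to infinity with $N$, by Fatou's lemma and the failure of (Y).

*Step 2: the solution controls these Fourier coefficients.* Put $E_k=\|u_k\|_{\mathbb E_k}$ and
$$\varepsilon_k=h_k+\sum_{l\le k}3^{l-k}E_l.$$
On edge $k$, the flux $\sigma=c_k\partial_xu$ satisfies $\partial_x\sigma=u-A_ku$. Since the edge has length $h_k^2$, we can choose a time on it at which $h_k\|\partial_x\sigma\|_2\le\sqrt2E_k$. At this time, Cauchy–Schwarz also gives
$$\|u-\varphi\|_2\le\sum_{l\le k}h_lE_l.$$

Write $h=h_k$ and $\rho=\rho_k$. For a fixed $\psi\in C_c^\infty(\mathbb R)$, put $\psi_h=h^{-1}\psi(\cdot/h)$. Then
$$
\begin{aligned}
\|(\psi_h*\rho)\sigma-\psi_h*(\rho\sigma)\|_2&\le Ch\|\partial_x\sigma\|_2,\\
\|\psi_h*(\partial_xu-\varphi')\|_2&\le Ch^{-1}\|u-\varphi\|_2,\\
\big\|\psi_h*\varphi'-({\textstyle\int}\psi)\varphi'\big\|_2&\le Ch.
\end{aligned}
$$
The first and third inequalities use $\|v(\cdot-y)-v\|_2\le|y|\|v'\|_2$. The second follows by moving the derivative onto $\psi_h$. Since $\rho\sigma=\partial_xu$, adding them gives
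$$\big\|(\psi_h*\rho)\sigma-({\textstyle\int}\psi)\varphi'\big\|_2\le C\varepsilon_k.\tag{13}$$

Fix $\eta,\zeta\in C_c^\infty(\mathbb R)$ with $\int\eta=1$, $\int\zeta=0$ and $\int\zeta(y)e^{-\mathrm iy}dy=1$. We have the identity
$$(\zeta_h*\rho)\varphi'=(\zeta_h*\rho)\big(\varphi'-(\eta_h*\rho)\sigma\big)+(\eta_h*\rho)(\zeta_h*\rho)\sigma.$$
Both convolutions are uniformly bounded. Applying (13) to $\eta$ and to $\zeta$ therefore gives $\|(\zeta_h*\rho)\varphi'\|_2\le C\varepsilon_k$.

Now $\varphi'=1$ on a full period, and the $n_k$th Fourier coefficient of $\zeta_h*\rho$ is $\widehat\rho_k(n_k)$. Hence $|\widehat\rho_k(n_k)|\le C\varepsilon_k$. Convolution with $(3^{-r})_{r\ge0}$ is bounded on $\ell^2$, so
$$\sum_k|\widehat\rho_k(n_k)|^2\le C\big(1+\|u\|_{\mathbb E}^2\big).$$
By (12), we obtain $\|u\|_{\mathbb E}\ge R$ for large $N$, independently of $m$. Increasing $m$ makes all lengths arbitrarily small. ∎

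*Proof of Theorem D.* Choose decreasing $\kappa_n>0$ with $\omega(\kappa_1)\le\delta$ and $3\sum\kappa_n\le\delta$. Build the chain in stages. If $r$ edges precede stage $n$, that stage consists of:

- one edge with $c=1$ and length $d_n=8^{-r-1}$;
- a block from Lemma 6 with $\kappa=\kappa_n$ and $R=nd_n^{-1/2}$.

Choose the block lengths so small that $a_k\le8^{-k}$ throughout the chain.

*Variation.* If $k$ belongs to stage $n$ and $l>k$, then $\|c_k-c_l\|_\infty\le\omega(\kappa_n)$. Consider a sum in the definition of $\operatorname{Var}_\Phi(c)$. By (11), the increments inside block $n$ contribute at most $\kappa_n$. At most two other increments start in stage $n$, and each contributes at most $\kappa_n$. Thus $\operatorname{Var}_\Phi(c)\le\delta$.

*The operator $\Lambda$.* All trace spaces equal $H^1(\mathbb R)$, with uniformly equivalent norms. Each $e^{-tA_k}$ is contractive in its form norm, so it has norm at most $2$ on $H^1$. For $h\in\mathcal K$, the equation $\Lambda y=h$ determines $y$ recursively, and
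$$\|y_k\|_{H^1}\le2^k\sum_la_l\|h_l\|_{H^1}\le C2^k\|h\|_{\mathcal K}.$$
Since $\sum4^ka_k<\infty$, we have $y\in\mathcal K$. Hence $\Lambda$ is bijective.

*Failure of maximal regularity.* For $f\in\mathbb F$ and $g=0$, solving edge by edge gives a unique solution, and each component depends continuously on $f$. If this solution always belonged to $\mathbb E$, the closed graph theorem would give $\|u\|_{\mathbb E}\le C\|f\|_{\mathbb F}$.

Let $f^n$ equal
$$d_n^{-1}\varphi+(t/d_n)(\varphi-\varphi'')$$
on the first edge of stage $n$, and zero elsewhere. Then $\|f^n\|_{\mathbb F}\le Cd_n^{-1/2}$. The solution is $(t/d_n)\varphi$ on that edge and enters the block with value $\varphi$. Its norm is therefore at least $nd_n^{-1/2}$, a contradiction.

So for some $f\in\mathbb F$ the solution does not belong to $\mathbb E$. By the energy inequality it lies in $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;H^1)$, so it is Lions' variational solution. Since $Au=f-\partial_tu$, we must have $\partial_tu\notin L^2((0,\tau)\times\mathbb R)$. ∎
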